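\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BH}{{\mathbb{H}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\Fp}{{\mathfrak{p}}}
\newcommand{\FS}{{\mathfrak{S}}}

\title[Perverse filtrations of Kummer varieties via monodromy]{Multiplicativity of the perverse filtration for generalized Kummer varieties via monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a connected commutative algebraic group of dimension 2, properly fibered over a curve $C$. We give a short proof of Zhang's theorem that the perverse filtration of $A^{[[n]]}\to C^{((n))}$ is multiplicative and has a strongly multiplicative splitting. No cup product is computed: the splitting comes from the commutator of two monodromy logarithms, which is a derivation.
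\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Perverse filtrations}
We work over $\BC$, and cohomology has rational coefficients. A proper morphism $h:X\to Y$ determines an increasing filtration $P_\bullet H^*(X)$, its \emph{perverse filtration}. One calls it \emph{multiplicative} when
\[
P_kH^d(X)\cup P_{k'}H^{d'}(X)\subset P_{k+k'}H^{d+d'}(X)
\]
for all $k,k',d,d'$. A \emph{strongly multiplicative splitting} is a decomposition $H^d(X)=\bigoplus_kG_kH^d(X)$, for every $d$, with
\[
P_k=\bigoplus_{i\le k}G_i,\qquad G_k\cup G_{k'}\subset G_{k+k'}.
\]
Its existence implies multiplicativity.

\subsection{The P=W conjecture and multiplicativity}
Perverse filtrations need not be multiplicative \cite{Z}. For Hitchin maps, multiplicativity was predicted by the $P=W$ conjecture of de Cataldo, Hausel, and Migliorini \cite{dCHM}, now a theorem of Maulik--Shen \cite{MS} and Hausel--Mellit--Minets--Schiffmann \cite{HMMS}. For Lagrangian fibrations of projective hyperk\"ahler manifolds, it was proved by Shen and Yin \cite[Theorem A.1]{SY} using hyperk\"ahler metrics and the Looijenga--Lunts--Verbitsky algebra. Harder, Li, Shen, and Yin \cite{HLSY} then identified the perverse filtration of such a fibration with a monodromy weight filtration, which gives a second explanation.

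There are also general criteria at the level of sheaves. Maulik, Shen, and Yin \cite{MSY,MSY2} use Fourier transforms to treat dualizable abelian fibrations. These are required to have full support, which fails for the morphisms studied below. Wang, Wang, and Yu \cite{WWY} treat fibrations with an action of a $\delta$-regular group scheme, by means of Ng\^o's freeness theorem and an obstruction argument for filtered modules.

\subsection{Generalized Kummer varieties of fibered surfaces}
Let $A$ be a connected commutative algebraic group of dimension 2, possibly non-compact, and fix $n\ge1$. Write $A^{((n))}\subset A^{(n)}$ for the locus of cycles with sum zero. Its preimage $A^{[[n]]}$ in the Hilbert scheme $A^{[n]}$ is the \emph{generalized Kummer variety}; it is smooth of pure dimension $2n-2$. A proper morphism $f:A\to C$ onto a curve induces a proper morphism $A^{[[n]]}\to C^{(n)}$, whose image is denoted by $C^{((n))}$. We give a new proof of the following result, which consists of the main theorem of Zhang \cite{Zh} and its corollary.

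\begin{thm}[Theorem \ref{main}]\label{intro}
Let $A$ be a connected quasi-projective commutative group scheme of dimension 2, let $C$ be a quasi-projective curve, and let $f:A\to C$ be proper and surjective. Then the perverse filtration of $h':A^{[[n]]}\to C^{((n))}$ has a strongly multiplicative splitting. In particular, it is multiplicative.
\end{thm}

The proof in \cite{Zh} works with the explicit ring structure. A cup product formula for $A^{[[n]]}\times A$ \cite{FG,FTV,N} reduces the problem to $A^{[n]}$. That case is handled as in \cite{Z}, by combining the Lehn--Sorger formula \cite{LS} with perversity estimates for diagonals.

Our proof uses no product formula, no perversity estimate, and no hyperk\"ahler geometry. Its input about Hilbert schemes is additive and concerns only the plane: the G\"ottsche--Soergel decomposition and Brian\c{c}on's irreducibility theorem. It has three steps.
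\begin{enumerate}
\item As a real Lie group, $A$ is the product of a fiber direction $E$ and a base direction $B$. The perverse filtration is split by the operator $\theta$ that counts the degree along $E$ minus the degree along $B$ (Proposition \ref{split}).
\item If $A$ is compact, then $E$ and $B$ are isomorphic real tori. The shears $u(x,y)=(x+ny,y)$ and $v(x,y)=(x,y+nx)$ need not be holomorphic, but they act on the ring $H^*(A^{[[n]]})$ by monodromy (Proposition \ref{mon}). Hence $\theta=n^{-2}[\log v^*,\log u^*]$ is a derivation.
\item In general, $A$ covers a compact complex torus $\bar A$, and the ring $H^*(A^{[[n]]})$ is a quotient of $H^*(\bar A^{[[n]]})$ compatibly with $\theta$ (Proposition \ref{quot}).
\end{enumerate}

Each step has precedents. The first is a variant of the additive calculations in \cite{dCHM2,Z,Zh}. For compact hyperk\"ahler manifolds, the idea of showing that a grading operator is a derivation is in \cite{SY}, and the idea of deducing multiplicativity from monodromy is in \cite{HLSY}. The monodromy that generalized Kummer varieties inherit from families of tori is well known \cite{Ma,Na}, and the G\"ottsche--Soergel decomposition is used in such families in \cite{GKLR,Na}. Passing from abelian surfaces to non-compact surfaces, by specialization, is the method of de Cataldo, Maulik, and Shen \cite{dCMS}. It also appears in the work of Felisetti and Mauri \cite{FM}, whose $P=W$ theorem in genus one covers the case $A=E\times\BC$. What we add is that two shears suffice, and that restriction to an open subset carries the result to all the non-compact groups.

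Section 2 fixes conventions and records a lemma on derivations. Section 3 puts the G\"ottsche--Soergel decomposition in a form that is natural in the surface. Section 4 carries out the three steps.

\section{Perverse filtrations}

For a proper morphism $h:X\to Y$ with $X$ smooth, set $r(h)=\dim X\times_YX-\dim X$. We index the perverse filtration as in \cite{Zh}:
\begin{equation}\label{defP}
P_kH^d(X)=\operatorname{Im}\Big(\BH^d\big(Y,{}^\Fp\tau_{\le k+\dim X-r(h)}Rh_*\BQ_X\big)\to H^d(X)\Big).
\end{equation}
Truncation is an additive functor, so these images can be computed one direct summand at a time.

We use the following standard facts about perverse sheaves on complex analytic spaces; see \cite{BBD}. Finite direct images preserve perversity, and morphisms of perverse sheaves can be glued along open covers. Let $\mathrm{IC}_Z$ denote the intersection complex, with constant coefficients, of a closed analytic subset $Z$ of pure dimension. An endomorphism of $\mathrm{IC}_Z$ is determined by its restriction to a dense Zariski open subset of $Z$, and $\operatorname{Hom}(\mathrm{IC}_Z,\mathrm{IC}_{Z'})=0$ if $Z$ and $Z'$ share no irreducible component.

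\begin{lem}\label{log}
The logarithm of a unipotent automorphism of a finite-dimensional $\BQ$-algebra is a derivation.
\end{lem}

\begin{proof}
Call the logarithm $N$. The identity $e^{tN}(xy)=e^{tN}(x)\,e^{tN}(y)$ holds for all integers $t$, and both sides are polynomial in $t$. Compare the linear terms.
\end{proof}

\section{Hilbert schemes of families of surfaces}

\subsection{Partitions and symmetric products}
For a partition $\nu=(\nu_1,\dots,\nu_l)$ of $n$, the letter $l$ always denotes its length, and $\FS_\nu\subset\FS_l$ is the group of permutations fixing the tuple $\nu$.

A \emph{family of surfaces} is a holomorphic submersion $S\to M$ of complex manifolds with fibers of dimension 2. A single surface is a family over a point. We write $S^l$, $S^{(n)}$, and $S^{[n]}$ for the Cartesian power, the symmetric power, and the Hilbert scheme (Douady space), all taken relative to $M$. We have the Hilbert--Chow map $\pi:S^{[n]}\to S^{(n)}$, which is proper, and the finite maps
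\[
\iota_\nu:S^l\to S^{(n)},\qquad (x_1,\dots,x_l)\mapsto\sum\nu_i[x_i].
\]
The cycles for which the $x_i$ are distinct form the \emph{stratum of type $\nu$}. Put
\[
F_\nu=(\iota_{\nu*}\BQ_{S^l})^{\FS_\nu}.
\]
The space $S^l/\FS_\nu$ has quotient singularities, and it maps finitely and bimeromorphically onto the closure of the stratum. So $F_\nu[2l+\dim M]$ is the intersection complex of this closure.

Given a cycle, choose small disjoint relative charts around the points of its support. They show that, locally on $S^{(n)}$, the maps $\pi$ and $\iota_\nu$ are those of the constant family $\BC^2\times M$. Translating in these charts shows that $\pi$ is a holomorphic fiber bundle over each stratum.

\subsection{The G\"ottsche--Soergel decomposition}
We quote two classical results.

\begin{thm}\label{classical}
Let $S=\BC^2$.
\begin{enumerate}
\item \textup{(Brian\c{c}on \cite{Br})} The fiber of $\pi$ over a cycle of type $\nu$ is irreducible of dimension $n-l$.
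\item \textup{(G\"ottsche--Soergel \cite{GS})} There is an isomorphism
\begin{equation}\label{GS}
\Phi:\bigoplus_{\nu\vdash n}F_\nu[2l-2n]\xrightarrow{\ \sim\ }R\pi_*\BQ_{S^{[n]}}.
\end{equation}
\end{enumerate}
\end{thm}

De Cataldo and Migliorini \cite{dCM} constructed a natural isomorphism (\ref{GS}) for every complex surface. We need it in families, and obtain it by gluing.

Suppose that an isomorphism (\ref{GS}) is given over an open subset of $S^{(n)}$, for a family $S\to M$. At a point $z$ of type $\nu$, the stalk of $F_\nu$ is spanned by the constant function $1$. Its image $\Phi_z(1)$ is a nonzero element of the one-dimensional space $H^{2n-2l}(\pi^{-1}z)$. Let $c(z)\in\BQ^*$ be its integral over the reduced fiber. The function $c$ is locally constant on each stratum. We call $\Phi$ \emph{normalized} if $c=1$ everywhere.

\begin{prop}\label{norm}
Every family of surfaces has exactly one normalized isomorphism \textup{(\ref{GS})}.
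\end{prop}

\begin{proof}
Over any open subset of $S^{(n)}$, two normalized isomorphisms differ by an automorphism of $\bigoplus_\nu F_\nu[2l-2n]$. Up to a common shift, the summands are intersection complexes whose supports share no component, so the automorphism is diagonal. Its entry at $\nu$ is the identity on the stratum of type $\nu$, and hence everywhere. This proves uniqueness.

For $\BC^2$ the strata are connected, so the isomorphism of Theorem \ref{classical} becomes normalized after each summand is rescaled. Pulling back gives a normalized isomorphism for $\BC^2\times M$, and therefore locally on $S^{(n)}$ for any family. These local isomorphisms agree on overlaps by uniqueness. Up to a shift they are morphisms of perverse sheaves, so they glue.
\end{proof}

\begin{cor}\label{natural}
For every locally closed analytic subset $Y\subset S^{(n)}$, there is an isomorphism of graded vector spaces
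\[
H^*(\pi^{-1}Y)=\bigoplus_{\nu\vdash n}H^*(\iota_\nu^{-1}Y)^{\FS_\nu}[2l-2n].
\]
It is compatible with restriction to a smaller $Y$, with holomorphic open embeddings of surfaces, and with restriction to a fiber of $S\to M$.
\end{cor}

\begin{proof}
Restrict the normalized isomorphism to $Y$ and use proper base change. This gives the formula and the first compatibility. The other two follow from uniqueness, since being normalized is a condition on stalks.
\end{proof}

\section{Generalized Kummer varieties of fibered surfaces}

\subsection{Fibered commutative groups of dimension 2}

\begin{lem}\label{str}
Let $f:A\to C$ be as in Theorem \ref{intro}. There is a subgroup $E\subset A$, which is an elliptic curve, such that $f$ is the quotient map $A\to B=A/E$ followed by a finite morphism $g:B\to C$. Moreover, there are isomorphisms of real Lie groups
\begin{equation}\label{product}
A\cong E\times B,\qquad E\cong(\BR/\BZ)^2,\qquad B\cong(\BR/\BZ)^{2-b}\times\BR^b
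\end{equation}
with $0\le b\le 2$, under which $A\to B$ is the second projection.
\end{lem}

\begin{proof}
Let $Z$ be an irreducible component of the fiber $f^{-1}(f(0))$. It is a complete curve. The morphism $Z\times A\to C$, $(x,a)\mapsto f(x+a)$, is constant on $Z\times\{0\}$. By the rigidity lemma \cite[\S4]{Mu}, it is constant on every $Z\times\{a\}$. Thus the closed subgroup
\[
\{x\in A\mid f(x+a)=f(a)\text{ for all }a\in A\}
\]
contains all differences of points of $Z$. It also lies in the complete curve $f^{-1}(f(0))$. Its identity component $E$ is therefore an elliptic curve, and $f$ factors through $B=A/E$. The resulting morphism $g$ of irreducible curves is proper and nonconstant, hence finite.

Write $A=\BC^2/\Lambda$ with $\Lambda$ discrete. Then $\Lambda\cap\operatorname{Lie}E$ is a saturated subgroup of $\Lambda$ of rank 2. Extend a basis of it to a basis of $\Lambda$, and then to a real basis of $\BC^2$. These coordinates give (\ref{product}).
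\end{proof}

\subsection{Cohomology of generalized Kummer varieties}
For a commutative real Lie group $\Gamma$, define
\[
\Gamma_\nu=\Big\{x\in\Gamma^l\;\Big|\;\sum\nu_ix_i=0\Big\},\qquad
V(\Gamma)=\bigoplus_{\nu\vdash n}H^*(\Gamma_\nu)^{\FS_\nu}[2l-2n].
\]
The graded vector space $V(\Gamma)$ is a contravariant functor of $\Gamma$. Let $m=\gcd(\nu_1,\dots,\nu_l)$, which divides $n$. As in \cite{Zh}, choose a matrix in $\mathrm{GL}_l(\BZ)$ with first row $\nu/m$. It defines an isomorphism
\begin{equation}\label{coord}
\Gamma_\nu\cong\Gamma[m]\times\Gamma^{l-1},
\end{equation}
functorial in $\Gamma$, where $\Gamma[m]$ is the $m$-torsion subgroup.

The definition of $A^{[[n]]}$ makes sense for any connected commutative complex Lie group $A$ of dimension 2. Corollary \ref{natural} with $Y=A^{((n))}$ reads
\begin{equation}\label{kummer}
H^*(A^{[[n]]})=V(A).
\end{equation}
In this way the complex structure of $A$ makes $V(A)$ a ring.

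A decomposition $A=E\times B$ of real Lie groups gives $\FS_\nu$-equivariant decompositions $A_\nu=E_\nu\times B_\nu$. By the K\"unneth formula, $H^d(A^{[[n]]})$ is then the direct sum over $k$ of the subspaces
\begin{equation}\label{defG}
G_kH^d(A^{[[n]]})=\bigoplus_{\nu\vdash n}\ \bigoplus_{\substack{i+n-l=k\\ j+n-l=d-k}}\big(H^i(E_\nu)\otimes H^j(B_\nu)\big)^{\FS_\nu}.
\end{equation}
Let $\theta$ be the operator that multiplies $H^i(E_\nu)\otimes H^j(B_\nu)$ by $i-j$. It acts on $G_kH^d(A^{[[n]]})$ as the scalar $2k-d$.

\begin{prop}\label{split}
Let $f:A\to C$ be as in Theorem \ref{intro}, and decompose $A$ as in \textup{(\ref{product})}. Then \textup{(\ref{defG})} splits the perverse filtration of $h'$.
\end{prop}

\begin{proof}
The morphism $\phi_\nu:A_\nu\to C^{((n))}$, $x\mapsto\sum\nu_i[f(x_i)]$, is the projection $A_\nu\to B_\nu$ followed by a morphism $g_\nu:B_\nu\to C^{((n))}$. The latter is finite, because $B^l\to C^l\to C^{(n)}$ is finite. By (\ref{coord}), both $E_\nu$ and $B_\nu$ are smooth of pure dimension $l-1$.

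We first find the shift in (\ref{defP}). Taking $\nu=(1,\dots,1)$ gives $\dim C^{((n))}=n-1$, so the fibers of $h'$ have dimension at least $n-1$. The part of a fiber lying over the stratum of type $\nu$ has dimension at most $\dim E_\nu+(n-l)=n-1$, by Theorem \ref{classical}(1). So all fibers have dimension $n-1$, and $\dim A^{[[n]]}-r(h')=n-1$.

Now restrict (\ref{GS}) to $A^{((n))}$ and push it forward to $C^{((n))}$. This exhibits $Rh'_*\BQ$ as the direct summand of
\[
\bigoplus_\nu R\phi_{\nu*}\BQ_{A_\nu}[2l-2n]
\cong\bigoplus_{\nu,i}H^i(E_\nu)\otimes g_{\nu*}\BQ_{B_\nu}[2l-2n-i]
\]
cut out by averaging over the groups $\FS_\nu$. The displayed isomorphism is the K\"unneth formula for the topological product $A_\nu=E_\nu\times B_\nu$. Since $g_{\nu*}\BQ_{B_\nu}[l-1]$ is perverse, the term indexed by $(\nu,i)$ lies in perverse degree
\[
(l-1)+(2n-2l+i)=(n-1)+(i+n-l).
\]
Its hypercohomology is the $\FS_\nu$-stable subspace $H^i(E_\nu)\otimes H^*(B_\nu)$ of $H^*(A_\nu)$. Hence $P_k$ is the sum of the invariants in those subspaces with $i+n-l\le k$, as claimed.
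\end{proof}

\subsection{Two kinds of ring homomorphisms}
We now show that the functor $V$ takes two kinds of group homomorphisms to ring homomorphisms.

\begin{prop}\label{mon}
Let $A$ be a compact complex torus of dimension 2, and let $\gamma$ be an orientation-preserving automorphism of the real Lie group $A$. Then $\gamma^*:V(A)\to V(A)$ is a ring automorphism.
\end{prop}

\begin{proof}
Write $A=\BC^2/\Lambda$. Let $M\cong\mathrm{GL}_4^+(\BR)$ be the set of real linear automorphisms of $\BC^2$ with positive determinant. It is a connected open subset of the complex vector space $\operatorname{Hom}(\Lambda,\BC^2)$. The tori $A_s=\BC^2/s\Lambda$, for $s\in M$, are the fibers of the family of surfaces
\[
S=(\BC^2\times M)/\Lambda\to M,\qquad \lambda\cdot(z,s)=(z+s\lambda,s).
\]
Each $s$ induces an isomorphism of real Lie groups $A\to A_s$, and together these give a homeomorphism $A\times M\to S$. Use $s^*:V(A_s)\to V(A)$ to transport the cup product of $A_s^{[[n]]}$ to a product $\cup_s$ on $V(A)$.

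Let $Y\subset S^{(n)}$ be the locus of cycles with sum zero, so that $\iota_\nu^{-1}Y=A_\nu\times M$. Restriction to the fiber over $s$ is a ring homomorphism
\[
\rho_s:H^*(\pi^{-1}Y)\to\big(V(A),\cup_s\big).
\]
By Corollary \ref{natural}, it is the direct sum of the restriction maps
\[
H^*(A_\nu\times M)^{\FS_\nu}\to H^*(A_\nu\times\{s\})^{\FS_\nu}.
\]
These are surjective, and they do not depend on $s$ because $M$ is connected. Hence $\cup_s$ does not depend on $s$.

Finally, $\gamma$ lifts to an element $s\in M$ with $s\Lambda=\Lambda$. For this element $A_s=A$ and $s^*=\gamma^*$. The equality $\cup_s=\cup_{\mathrm{id}}$ says that $\gamma^*$ preserves the cup product.
\end{proof}

\begin{prop}\label{quot}
Let $A$ be a connected commutative complex Lie group of dimension 2, written as a product of real Lie groups $K\times\BR^b$ with $K$ compact. Let $q:A\to\bar A=A/\BZ^b$ be the quotient map, whose target is a compact complex torus. Then $q^*:V(\bar A)\to V(A)$ is a surjective ring homomorphism.
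\end{prop}

\begin{proof}
We have $A_\nu=K_\nu\times(\BR^b)_\nu$, and the second factor is a vector space. So the projection $A_\nu\to K_\nu$ is a homotopy equivalence. It factors $\FS_\nu$-equivariantly through $\bar A_\nu$, and thus $q^*$ is surjective.

The open set $\Omega=K\times(-\frac12,\frac12)^b\subset A$ is mapped by $q$ biholomorphically onto an open subset of $\bar A$. Put $Y=\Omega^{(n)}\cap A^{((n))}$. Since $q$ is a group homomorphism, we obtain two embeddings
\[
A^{[[n]]}\xleftarrow{\ e\ }\pi^{-1}Y\xrightarrow{\ \bar e\ }\bar A^{[[n]]}.
\]
Corollary \ref{natural} gives $\bar e^*=e^*\circ q^*$. The set $\iota_\nu^{-1}Y$ is the product of $K_\nu$ with a nonempty convex subset of $(\BR^b)_\nu$, so its inclusion in $A_\nu$ is a homotopy equivalence. By the same corollary, $e^*$ is bijective. Therefore $q^*=(e^*)^{-1}\circ\bar e^*$ is a ring homomorphism.
\end{proof}

\subsection{Multiplicativity}

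\begin{thm}\label{main}
Let $f:A\to C$ be as in Theorem \ref{intro}, and decompose $A$ as in \textup{(\ref{product})}. Then \textup{(\ref{defG})} is a strongly multiplicative splitting of the perverse filtration of $h':A^{[[n]]}\to C^{((n))}$. In particular, this filtration is multiplicative.
\end{thm}

\begin{proof}
It suffices to prove that $\theta$ is a derivation of $V(A)$. Indeed, a product of classes in $G_kH^d$ and $G_{k'}H^{d'}$ then has degree $d+d'$, and $\theta$ multiplies it by $2(k+k')-(d+d')$. So it lies in $G_{k+k'}H^{d+d'}$, and Proposition \ref{split} gives the theorem.

Let $T=(\BR/\BZ)^2$. By (\ref{product}), the complex torus $\bar A=A/\BZ^b$ decomposes as a real Lie group into $E\times(B/\BZ^b)=T\times T$. This defines an operator $\theta$ on $V(\bar A)$, and $q^*\theta=\theta q^*$ because $q$ respects the two factors. By Proposition \ref{quot}, we only need to show that $\theta$ is a derivation of $V(\bar A)$.

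Consider the automorphisms
\[
u(x,y)=(x+ny,\,y),\qquad v(x,y)=(x,\,y+nx)
\]
of $\bar A=T\times T$. They preserve the orientation, so $u^*$ and $v^*$ are ring automorphisms of $V(\bar A)$ by Proposition \ref{mon}.

Fix $\nu$, and put $W=H^1(T^{l-1})$. By (\ref{coord}),
\[
H^*(\bar A_\nu)=H^0(\bar A[m])\otimes{\textstyle\bigwedge^*}(W\oplus W),
\]
where the two copies of $W$ come from the two factors of $\bar A$. Since $m$ divides $n$, both $u$ and $v$ fix $\bar A[m]$ pointwise. On the exterior algebra they induce the unipotent automorphisms given on generators by
\[
u^*(\alpha,\beta)=(\alpha,\beta+n\alpha),\qquad v^*(\alpha,\beta)=(\alpha+n\beta,\beta).
\]
By Lemma \ref{log}, their logarithms $N_u$ and $N_v$ are derivations of the exterior algebra. On generators,
\[
N_u(\alpha,\beta)=(0,n\alpha),\quad N_v(\alpha,\beta)=(n\beta,0),\quad [N_v,N_u](\alpha,\beta)=n^2(\alpha,-\beta).
\]
A commutator of derivations is a derivation, so $[N_v,N_u]$ multiplies $\bigwedge^iW\otimes\bigwedge^jW$ by $n^2(i-j)$. In other words,
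\begin{equation}\label{bracket}
[\log v^*,\log u^*]=n^2\theta
\end{equation}
on $H^*(\bar A_\nu)$.

The operators $u^*$, $v^*$, and $\theta$ commute with $\FS_\nu$ by their definitions. Taking invariants and summing over $\nu$, we find that $u^*$ and $v^*$ are unipotent on $V(\bar A)$ and that (\ref{bracket}) holds there. Now apply Lemma \ref{log} to the ring $V(\bar A)$. Both logarithms are derivations of it, and hence so is $\theta$.
\end{proof}

\end{document}
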